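\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Planar Laman Graphs and Pseudo-Triangulations:\\
A Short Proof by Gluing Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas et al.\ proved that each planar Laman graph can be drawn as a pointed
pseudo-triangulation. We give a short proof that needs neither an inductive
construction nor Tutte's embedding theorem. Every face is first drawn by
itself, and the pieces are then fitted together by affine maps. One counting
inequality shows that this can be done without flattening a piece, and the sum
of the angles shows that the pieces do not overlap. The argument gives the
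theorem in its strongest form, with the plane embedding and all reflex angles
prescribed.
\end{abstract}

\section{Introduction}

In this paper we reprove the theorem of Haas, Orden, Rote, Santos,
B.~Servatius, H.~Servatius, Souvaine, Streinu and Whiteley \cite{haas} which
identifies the graphs of pointed pseudo-triangulations. Apart from elementary
facts on plane graphs, polygons and determinants, we use only Hall's marriage
theorem.

\head{Novelty.}
Earlier proofs build the drawing one vertex at a time, or obtain it from an
embedding theorem for an auxiliary graph. We start from the {\em faces}. An
invertible affine map takes a pseudo-triangle to a pseudo-triangle, so the
main task is to find invertible maps that make separately drawn faces agree
along their edges. Our observation is that the resulting linear system does
not distinguish the outer face. The argument that solves it, applied with
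another face in the role of the outer one, shows that this other face is not
flattened.

\head{Laman Graphs and Pseudo-Triangulations.}
A {\em Laman graph} has $n$ vertices and $2n-3$ edges, with no more than $2k-3$
edges among any $k\ge2$ of the vertices. We leave aside the single edge and
assume $n\ge3$. A {\em pseudo-triangle} is a simple polygon in which three
angles, the {\em corners}, are less than $\pi$ and all others are {\em reflex},
that is, greater than $\pi$. A non-crossing straight-line drawing is a
{\em pseudo-triangulation} if it divides a convex polygon into
pseudo-triangles. It is {\em pointed} if there is a reflex angle at every
vertex, possibly in the outer face.

\head{Historical Perspective.}
Streinu \cite{streinu} showed that the graph of a pointed pseudo-triangulation
is Laman. Two proofs of the converse are given in \cite{haas}. The first
follows a Henneberg construction and places each new vertex by a geometric
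case analysis. The second allows the reflex angles to be prescribed. It counts
the corners of subgraphs, deduces a $3$-connectivity property of an auxiliary
directed triangulation, and applies a directed form of Tutte's theorem
\cite{tutte}. This route was extended to all rigid planar graphs in
\cite{osss}; see also the survey \cite{rss}. A third approach rests on the
theorem of Fekete, Jord\'an and Whiteley \cite{fjw} that plane Laman graphs are
generated by vertex splits. Cruickshank and Schulze \cite{cs} use
constructions of that kind to obtain symmetric pseudo-triangulations.

\head{Proof Techniques.}
The closest earlier argument is the second proof in \cite{haas}. We keep its
first step, the choice of reflex angles by a matching: Lemmas~\ref{count}
and~\ref{match} are essentially \cite[Theorem~4.2]{haas}, and we prove them
here in full. Two short lemmas replace everything after that step, and they
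too draw on known ideas. Our equations are modelled on the lifting equations
of scene analysis \cite{whiteley}. Obtaining general position from one
degenerate choice of parameters is a device found, for example, in \cite{llw}.
The maximum principle is familiar from barycentric embeddings. Angle sums are
used to exclude folds by Colin de Verdi\`ere \cite{cdv}, and later in
\cite{af,lwz}.

\head{Main Result.}
We prove the Main Theorem of \cite{haas}.

\begin{theorem}[Main Theorem]\label{main}
If $G$ is a planar Laman graph, then some straight-line drawing of $G$ is a
pointed pseudo-triangulation.
\end{theorem}

With no extra work, the proof lets us prescribe the faces, the outer face and
the reflex angles (Theorem~\ref{strong}).

\head{Organization.}
Section~\ref{prelim} fixes notation, and Section~\ref{proof} contains the whole
proof. Section~\ref{ext}, which is not needed for the Main Theorem, recovers
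the two remaining assertions of \cite[Theorem~5.1]{haas}: an efficient
algorithm, and the case of rigidity circuits. Section~\ref{concl} closes with
two questions.

\section{Preliminaries}\label{prelim}

\noindent{\bf Plane Graphs.}
Let $G$ be a plane Laman graph with vertex set $V$ and outer face $O$. Faces
other than $O$, and vertices not on $O$, are {\em interior}. A
{\em realization} of $G$ is a non-crossing straight-line drawing with the same
facial cycles and the same outer cycle.

The graph $G$ is $2$-connected. Otherwise it would be the union of two
subgraphs with at least two vertices each and at most one in common, and would
have at most $2(n+1)-6$ edges. So each face $F$ is bounded by a cycle, of length
$d_F\ge3$. We regard an {\em angle} as a pair $(v,F)$ with $v$ on $F$. There
are $4n-6$ angles and, by Euler's formula, $n-1$ faces.

The {\em weight} of a face is $w(F)=d_F-3$, and $w(S)$ is the total weight of a
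set $S$ of faces. Summing over all faces, including $O$, gives
\begin{equation}\label{total}
\sum_F w(F)=(4n-6)-3(n-1)=n-3 .
\end{equation}

\head{Combinatorial Pseudo-Triangulations.}
Let $R$ be any face. A {\em combinatorial pseudo-triangulation (cpt) rooted at
$R$} assigns each vertex $v$ not on $R$ to a face $F(v)$ incident to $v$, so
that each face $F\ne R$ receives exactly $w(F)$ vertices. The other three
vertices of $F$ are its {\em corners}. One should think of $(v,F(v))$ as the
reflex angle at $v$.

For $R=O$ this agrees with the notion in \cite{haas}. There, all outer angles
and all but three angles of each interior face are labelled {\em big}, with at
most one big angle per vertex. By (\ref{total}) this makes $n$ big angles, so
each vertex has exactly one.

\head{Hall's Theorem.}
A finite bipartite graph has a matching covering one of its sides if every
subset $X$ of that side has at least $|X|$ neighbors.

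\section{Main Result: Proof by Gluing Faces}\label{proof}

We prove the Main Theorem in the following form.

\begin{theorem}\label{strong}
Every plane Laman graph has a cpt rooted at its outer face. For each such cpt,
the graph has a realization as a pointed pseudo-triangulation with the
prescribed corners.
\end{theorem}

There are four lemmas. The first two produce a cpt for every root. The third
lets us glue the faces, and the fourth shows that the result has no crossings.

\subsection{Choosing the Reflex Angles}

A set of faces {\em surrounds} a vertex if it contains all faces incident to
that vertex.

\begin{lemma}[The Counting Lemma]\label{count}
A set $S$ of faces that omits at least one face surrounds at most $w(S)$
vertices.
\end{lemma}

\begin{proof}
The faces around a vertex are connected in the dual graph, so we may treat
components separately and assume that $S$ induces a connected subgraph of the
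dual. Let $S$ surround $a$ vertices. Let $i$ edges have a face of $S$ on both
sides, and let $b$ edges have one on exactly one side.

The dual subgraph has $|S|$ vertices and $i$ edges. It has one face for each
surrounded vertex, and at least one more, containing an omitted dual vertex.
Euler's formula gives $|S|\le i-a+1$.

A vertex that lies on a face of $S$ but is not surrounded meets at least two of
the $b$ edges, so there are at most $b$ such vertices. The Laman condition gives
\begin{equation}\label{laman}
i+b\le 2(a+b)-3 .
\end{equation}
Hence $w(S)=2i+b-3|S|\ge 3a+b-3-i\ge a$.
\end{proof}

\begin{lemma}[The Combinatorial Lemma]\label{match}
For every face $R$ there is a cpt rooted at $R$.
\end{lemma}

\begin{proof}
Take $w(F)$ copies of each face $F\ne R$, and join each vertex not on $R$ to
all copies of its incident faces. If $X$ is a set of such vertices, the faces
incident to $X$ surround $X$ and omit $R$. So Hall's condition holds by
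Lemma~\ref{count}, and all $n-d_R$ vertices can be matched. By (\ref{total})
there are exactly $n-d_R$ copies, so all of them are used.
\end{proof}

\subsection{Gluing the Faces}

A {\em template} $q$ is a choice of a point $q(v,F)\in\R^2$ for every angle.
Thus it draws each face by itself, with no relation between different faces.
Consider the linear equations
\begin{equation}\label{system}
\ell_F\bigl(q(v,F)\bigr)=x_v\qquad\text{for every angle }(v,F).
\end{equation}
The unknowns are a number $x_v$ for each vertex and the three coefficients of
an affine function $\ell_F\colon\R^2\to\R$ for each face. This makes $4n-6$
equations in $n+3(n-1)=4n-3$ unknowns. For a face $R$, append three equations
prescribing the coefficients of $\ell_R$. We get a square matrix $M_R(q)$,
whose determinant $\Delta_R(q)$ is a polynomial in the coordinates of $q$.

\begin{lemma}[The Algebraic Lemma]\label{alg}
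For every face $R$, the polynomial $\Delta_R$ is not identically zero.
\end{lemma}

\begin{proof}
We need one template for which (\ref{system}) with $\ell_R=0$ has only the zero
solution. Take a cpt rooted at $R$. For each $F\ne R$, put the corners of $F$
at the vertices of a triangle and all its other vertices at the centroid. Draw
$R$ arbitrarily. In a solution with $\ell_R=0$ we have $x_v=0$ on $R$, and
every other $x_v$ is the mean of the values at the corners of $F(v)$.

Suppose $x\ne0$. After a change of sign its maximum $\mu$ is positive. Let $U$
be the set of vertices with value $\mu$, none of which is on $R$, and let
$T=\{F(v):v\in U\}$. A face $F$ receives only $w(F)$ vertices, so
\[
|U|\le w(T).
\]
For $F\in T$, all three corners must have value $\mu$. Then $\ell_F$ is
constant, and all vertices of $F$ lie in $U$. The faces outside $T$ therefore
surround $V\setminus U$, and Lemma~\ref{count} and (\ref{total}) give
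\[
n-|U|\le n-3-w(T).
\]
Adding the two inequalities yields $n\le n-3$. So $x=0$. Each $\ell_F$ with
$F\neq R$ now vanishes at three non-collinear points, and is zero too.
\end{proof}

In the next lemma a map $p\colon V\to\R^2$ is extended linearly to the edges,
and polygons are regarded as closed regions.

\begin{lemma}[The Geometric Lemma]\label{geom}
Let $G$ be a $2$-connected plane graph, and let $p\colon V\to\R^2$ satisfy:
\begin{itemize}
\item[(a)] the boundary of each face $F$ is mapped bijectively onto the boundary
of a simple polygon $P_F$, and $P_O$ is strictly convex;
\item[(b)] for each interior vertex $v$, the angles at $p(v)$ of the polygons of
the faces incident to $v$ do not all fit in one closed half-plane with $p(v)$
on its boundary.
\end{itemize}
Then $p$ is a realization of $G$.
\end{lemma}

Note that (b) holds at $v$ as soon as one of these angles is reflex.

\begin{proof}
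Call an interior face {\em positive} if $p$ preserves the orientation of its
boundary, and {\em negative} otherwise. Visit the interior faces at a vertex $v$
in counter-clockwise order, and let a ray from $p(v)$ sweep the corresponding
angles of their polygons. It turns counter-clockwise in positive faces and
clockwise in negative ones. Let $\theta_v$ be the sum of these angles, without
signs.

If $v$ is interior, the ray returns to its starting position. If its net
rotation is zero, then by (b) it travels back and forth over a range greater
than $\pi$, and $\theta_v>2\pi$. So in any case $\theta_v\ge2\pi$, with equality
only if the ray makes one full turn without reversing. If $v$ is on $O$, the
ray goes from one edge of $P_O$ at $p(v)$ to the other. So $\theta_v$ is at least
the angle of $P_O$ there, with equality only if the ray sweeps just that angle
without reversing.

Let $G$ have $n$ vertices and $m$ edges, and put $h=d_O$. Our lower bounds add up
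to $2\pi(n-h)+\pi(h-2)$. Summing instead over the $m-n+1$ interior faces gives
\[
\sum_v\theta_v=\pi\sum_{F\ne O}(d_F-2)
=\pi\bigl(2m-h-2(m-n+1)\bigr)=2\pi(n-h)+\pi(h-2).
\]
So equality holds at every vertex, and no ray reverses. Since $G$ is connected,
all interior faces have the same sign. After a reflection they are positive.

When we add the oriented boundaries of the interior faces, everything cancels
except the outer cycle. Compare winding numbers about a point that is not on
the image of an edge. We find that this point lies in exactly one polygon
$P_F$, $F\ne O$, if it is in $P_O$, and in none otherwise. Thus these polygons
tile $P_O$.

Finally let $p(s)=p(t)$, where $s$ and $t$ are vertices or points on edges. The
tiles of the faces incident to $s$ cover a neighborhood of $p(s)$ in $P_O$. At a
vertex this is the equality case above. On an edge it holds because the two
tiles lie on opposite sides of it, or the edge is on the boundary of $P_O$. Let
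$F$ be an interior face incident to $t$. Its tile has interior points
arbitrarily close to $p(s)$, and tiles do not overlap, so $F$ is incident to
$s$ as well. By (a), $s=t$. Hence $p$ is injective, and the bounded faces of the
drawing are the tiles.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{strong} and~\ref{main}]
A cpt rooted at $O$ exists by Lemma~\ref{match}; fix any one. Call a template
{\em admissible} if it draws the outer cycle as a strictly convex polygon and
each interior face as a pseudo-triangle with the prescribed corners, all
oriented as in $G$. Admissible templates form an open set. It is not empty: to
draw an interior face, put its corners at the contact points of three
externally tangent circles, and its other vertices in order along the three
arcs that bound the gap. By Lemma~\ref{alg} we can choose an admissible $q$
with $\Delta_R(q)\ne0$ for all faces $R$.

Since $\Delta_O(q)\ne0$, we can solve (\ref{system}) with $\ell_O$ equal to
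either coordinate function of $\R^2$. Together, the two solutions give points
$p(v)\in\R^2$ and affine maps $A_F\colon\R^2\to\R^2$ with
\[
A_F\bigl(q(v,F)\bigr)=p(v)\quad\text{for every angle }(v,F),
\qquad A_O=\mathrm{id}.
\]
Suppose some $A_R$ is not invertible. Then $g\circ A_R=0$ for a nonzero affine
function $g$. Setting $\ell_F=g\circ A_F$ and $x_v=g(p(v))$ gives a solution of
(\ref{system}) with $\ell_R=0$ and $\ell_O=g\ne0$, contrary to
$\Delta_R(q)\ne0$.

So $p$ draws each interior face as an invertible affine image of its template,
which is again a pseudo-triangle with the prescribed corners. The outer cycle
is strictly convex, and each interior vertex $v$ is reflex in $F(v)$. By
Lemma~\ref{geom}, $p$ is a realization of $G$, and hence a pointed
pseudo-triangulation.
\end{proof}

\section{Extensions}\label{ext}

\subsection{Every Admissible Template Works}\label{every}

The generic choice made above is unnecessary. It follows that each face can be
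prescribed up to an affine map. We make no claim to this consequence, which to
our recollection is derived by the Tutte method in the journal version
of~\cite{haas}.

\begin{theorem}\label{all}
If $q$ is admissible, then $\Delta_R(q)\ne0$ for every face $R$.
\end{theorem}

\begin{proof}
The reflex vertices of a pseudo-triangle lie strictly inside the triangle of
its corners. So the proof of Lemma~\ref{alg}, with positively weighted means,
shows that $\Delta_O(q)\ne0$. The maps $A_F$ are therefore defined for every
admissible $q$.

The matrices $M_R$ and $M_O$ differ only in their last three rows. Hence
$M_RM_O^{-1}$ is block triangular, and its diagonal blocks are an identity
matrix and the matrix of $\ell\mapsto\ell\circ A_R$. This gives
$\Delta_R=\Delta_O\det A_R$, where $\det A_R$ refers to the linear part. For
generic admissible $q$ we have a realization that preserves orientation, so
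$\det A_R>0$. By continuity $\Delta_R/\Delta_O\ge0$ for all admissible $q$.

An admissible zero of $\Delta_R$ would thus be a local extremum of $\Delta_R$.
But each variable occurs in only one row of $M_R$, and linearly, so $\Delta_R$
has degree at most one in each variable and is harmonic. It would then vanish
identically, contrary to Lemma~\ref{alg}.
\end{proof}

\head{Algorithmic analysis.}
A cpt is found by one bipartite matching. The circles of radii $1,2,3$ centered
at $(0,0)$, $(3,0)$, $(0,4)$ supply an admissible template with rational
coordinates of $O(\log n)$ bits. Solving (\ref{system}) then gives the drawing
in deterministic polynomial time.

\subsection{Rigidity Circuits}

A {\em circuit} is a graph on $n\ge4$ vertices that becomes Laman when any one
edge is deleted. A plane circuit is $2$-connected, has minimum degree at least
three, and has $2n-2$ edges and $n$ faces of total weight $n-4$. Accordingly, a
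cpt rooted at $R$ now leaves exactly one vertex off $R$ unassigned.

\begin{theorem}\label{circuit}
Let $z$ be an interior vertex of a plane circuit. There is a cpt rooted at $O$
that leaves $z$ unassigned. Every such cpt is realized by a pseudo-triangulation
in which $z$ is the only vertex without a reflex angle.
\end{theorem}

\begin{proof}
We go through the steps of Section~\ref{proof}.

{\em Counting.} Let $S$ omit $t\ge1$ faces and surround $a$ vertices. If $S$
omits only $R$, then $w(S)=n-d_R-1=a-1$. If $t\ge2$, we claim that $w(S)\ge a$.
As before we may assume that $S$ is connected, and the old proof applies unless
(\ref{laman}) fails. That requires $i+b=2n-2$ and $a+b=n$. Then no two omitted
faces share an edge, so their lengths sum to $b$, and
$w(S)=n-4-(b-3t)=a+3t-4\ge a$.

{\em Matching.} It follows that Hall's condition holds for any $n-d_R-1$
vertices off $R$. So for every face $R$ and every vertex $y$ off $R$, some cpt
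rooted at $R$ leaves $y$ unassigned.

{\em Algebra.} Add to the template a number $\lambda_u$ for each neighbor $u$ of
$z$, and add to (\ref{system}) the equation $\sum_u\lambda_u(x_u-x_z)=0$. The
matrices $M_R$ are again square, of order $4n$. If $z$ is off $R$, let $u$ be
any neighbor of $z$ and put $y=z$. If $z$ is on $R$, let $u$ be a neighbor off
$R$ and put $y=u$. Such a neighbor exists because $R$ has no chord. Indeed, a
chord would split the graph into two proper subgraphs sharing just that edge,
allowing at most $2(n+2)-6-1=2n-3$ edges.

Choose $\lambda$ so that the new equation reads $x_u=x_z$, and follow the proof
of Lemma~\ref{alg} with a cpt that leaves $y$ unassigned. The new equation
excludes $U=\{y\}$, so $T=\{F(v):v\in U,\ v\ne y\}$ is not empty. The two
inequalities become $|U|-1\le w(T)$ and $n-|U|\le n-3-w(T)$, and are still
contradictory. Thus no $\Delta_R$ is identically zero.

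{\em Geometry.} Require admissible templates to have all $\lambda_u>0$, and
construct $p$ as before. The new equation also holds for $x=g\circ p$ with $g$
affine, so all $A_F$ are again invertible. The point $p(z)$ is a positively
weighted mean of its neighbors. Its edges are not all collinear, because it is
a corner of a pseudo-triangle. Hence (b) holds at $z$ too, and
Lemma~\ref{geom} applies.
\end{proof}

The proof of Theorem~\ref{all}, and with it the algorithm, also carries over to
circuits. One only has to note, when showing $\Delta_O\neq0$, that positive
$\lambda_u$ exclude $U=\{z\}$.

\section{Conclusions and Open Problems}\label{concl}

Once the faces are known to be cycles, the Laman condition on subgraphs enters
the proof of the Main Theorem at a single point, inequality (\ref{laman}). The
resulting Counting Lemma selects the reflex angles, makes the gluing equations
solvable, and keeps the faces from flattening. The method suggests two
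questions.

\begin{open}
Adding one equation for each non-pointed vertex gives a square system for any
cpt. Does this lead to an equally short proof of the theorem of \cite{osss} on
all rigid planar graphs?
\end{open}

\begin{open}
Can the templates be chosen so that the drawing lies on a grid of polynomial
size, as asked in \cite{haas}?
\end{open}

\end{document}
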